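# Two-Photon Exchange for Lepton Portal Dark Matter: A Closed-Form Kernel and Limits on the Electron Portal

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the nuclear scattering of Lepton Portal dark matter when the charged mediator is heavier by a small amount $\Delta$. We express the dark matter potential through the lepton modes in the nuclear field, to all orders in that field. We then reduce its two-photon term to one integral over elementary functions, for any lepton mass and photon momenta. This covers the electron portal, whose loop is larger than the nucleus and cannot be replaced by a polarizability. At $\Delta=0.1$ GeV the Majorana recoil rate in xenon exceeds the anapole rate by a factor of about 200. For unit coupling, the mass excluded by LZ then rises from about 2 TeV to 12 TeV, and it reaches 19 TeV for real scalar dark matter. The two-photon amplitudes of all compressed mediators have the same sign. The resulting limit therefore survives for any number of them, including models in which the electromagnetic moments cancel.

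## 1 Introduction

In Lepton Portal models a neutral dark matter particle couples to a charged lepton and a charged mediator [1, 2]. It reaches nuclei only through loops. Bai and Berger [1] derived direct detection limits for Dirac fermion and complex scalar dark matter. They found the Majorana rate too small to constrain, and they set aside the real scalar and nearly degenerate spectra.

Later work showed that the Majorana anapole moment grows as $1/\Delta$ when the splitting $\Delta$ is small [3]. It became the standard direct probe of this case [4]. Colliders are weak in the same region: soft-lepton searches exclude a bino coannihilating with right-handed sleptons only below about 130 GeV [5].

A neutral particle can also scatter by exchanging two photons [6–8]. This has been studied for a neutral scalar coupled to leptons [9, 10] and, through a local Rayleigh operator, for real scalar portal dark matter [11]. The Majorana polarizabilities [12] and their gluonic analogues [13, 14] are known.

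The closest work is that of Huang, Wu and Geng [15]. They found that the polarizability grows as $1/\Delta^2$ and dominates elastic scattering in xenon for $\Delta\lesssim2$ GeV. They derived limits for the muon portal, including momentum-dependent corrections, and noted that the mechanism is general. The observation that two photons can dominate over one is theirs.

The electron portal is the most sensitive case, but the photon momenta there are about a hundred times the lepton mass, so the interaction is nonlocal. To our knowledge, the best nuclear recoil limit on the Majorana electron portal still comes from the anapole moment. We obtain three results.

1. The potential to all orders in the nuclear field, and its two-photon kernel in closed form for any lepton mass.
2. An analytic lower bound on the electron amplitude at finite momentum transfer. It gives stronger limits than the anapole moment for $\Delta\lesssim2$ GeV.
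3. A limit that applies to Dirac, Majorana, real scalar and complex scalar dark matter, and that further compressed mediators cannot weaken.

Section 2 defines the models and Section 3 derives the potential. Section 4 gives the two-photon amplitude, and Section 5 turns it into direct detection limits. Section 6 treats several mediators, and we conclude in Section 7. The integrals are evaluated in two appendices.

## 2 The Lepton Portal with a Compressed Spectrum

Fermion dark matter $\chi$ has a scalar mediator $\phi$, and scalar dark matter $X$ has a fermion mediator $\psi$:

$$
\mathcal L_{\rm fermion}\supset\lambda\,\phi\,\bar\chi_L\ell_R+{\rm h.c.},\qquad
\mathcal L_{\rm scalar}\supset\lambda\,X\,\bar\psi_L\ell_R+{\rm h.c.}\tag{1}
$$

The dark matter mass is $m$ and the mediator mass is $m+\Delta$. As in Ref. [1], we include no Higgs portal coupling.

We work to order $\lambda^2$ and to leading order in $1/m$. The ratios between $\Delta$, the lepton mass $m_\ell$ and the photon momenta are arbitrary. In this limit the virtual mediator stays at the position of the dark matter particle, and only the lepton propagates.

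The nucleus is a static, spherical charge distribution with form factor $F(k)$. A negative lepton has potential energy $V(\mathbf x)$, with Fourier transform

$$
\tilde V(k)=-\frac{4\pi Z\alpha\,F(k)}{k^2}.
$$

For xenon $|V(0)|\simeq19$ MeV. We take $\Delta$ above this value, since for smaller splittings the nucleus can capture the mediator [16].

## 3 Dark Matter Potential in the Nuclear Field

Let $\Psi_j$ and $E_j$ be the eigenfunctions and eigenvalues of

$$
H=\boldsymbol\alpha\cdot\mathbf p+\beta m_\ell+V .
$$

A Majorana particle at rest at $\mathbf x$ mixes with two kinds of state:

- $\phi^+\ell^-$, with $E_j>0$, at an energy cost $\Delta-V(\mathbf x)+E_j$;
- $\phi^-\ell^+$, with $E_j<0$, at an energy cost $\Delta+V(\mathbf x)-E_j$.

With the dark matter spinor normalized to $u^\dagger u=1$, the first matrix element is $\lambda\,\bar uP_R\Psi_j(\mathbf x)/\sqrt{2m}$. The spin average of $u\bar u$ is $(1+\gamma^0)/4$, so its square averages to $\lambda^2\Psi_j^\dagger P_R\Psi_j/(8m)$. The second kind of state gives the same expression.

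The $\gamma^5$ part of $P_R$ cancels within each energy level, by reflection in a plane containing $\mathbf x$ and the nuclear center. Second-order perturbation theory in $\lambda$ then gives the two energy shifts

$$
U_\pm(\mathbf x)=-\frac{\lambda^2}{16m}\sum_{\pm E_j>0}\frac{|\Psi_j(\mathbf x)|^2}{\Delta\pm[E_j-V(\mathbf x)]}.\tag{2}
$$

Their value at $V=0$ is a mass renormalization and is subtracted. Equation (2) holds to all orders in $Z\alpha$.

A Majorana particle feels $U_++U_-$. A Dirac particle feels $U_+$, and its antiparticle feels $U_-$. For scalar dark matter the heavy spinor belongs to the mediator. Its spin is summed rather than averaged, which doubles each term.

The part of the potential that is even under charge conjugation is therefore

$$
U=n\,(U_++U_-),\qquad
n=\begin{cases}1/2&\text{Dirac},\\ 1&\text{Majorana or complex scalar},\\ 2&\text{real scalar}.\end{cases}\tag{3}
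$$

Charge conjugation reverses $V$ and exchanges $U_+$ with $U_-$, so $U$ contains only even powers of $V$.

Adding a constant to $V$ changes neither $\Psi_j$ nor $E_j-V(\mathbf x)$. In the expansion in powers of $V$, it also leaves the division into lepton and antilepton modes unchanged. At each fixed $\mathbf x$ we may thus replace $H$ by $\hat H=H-V(\mathbf x)$. We also use

$$
\frac1{\Delta+|E|}=\frac2\pi\int_0^\infty\frac{\omega\,d\omega}{\omega^2+\Delta^2}\,{\rm Im}\frac1{E-i\omega}.
$$

Order by order in $V$, this gives

$$
U(\mathbf x)=-\frac{n\lambda^2}{8\pi m}\int_0^\infty\frac{\omega\,d\omega}{\omega^2+\Delta^2}\;{\rm Im}\,{\rm tr}\,\langle\mathbf x|(\hat H-i\omega)^{-1}|\mathbf x\rangle .\tag{4}
$$

## 4 The Two-Photon Amplitude

Let the photons carry momenta $\mathbf k_1$ and $\mathbf k_2$, with $\mathbf k_1+\mathbf k_2=\mathbf q$. Define

$$
\kappa^2=\omega^2+m_\ell^2,\qquad \sigma=k_1^2+k_2^2+q^2,\qquad h(u)=1-\frac{\arctan u}{u},
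$$

$$
z=\frac{\sqrt{k_1^2k_2^2q^2+4\kappa^2|\mathbf k_1\times\mathbf k_2|^2}}{\kappa\,(\sigma+8\kappa^2)} .
$$

In Appendix A we show that the $V^2$ term of Eq. (4) has the Fourier transform

$$
\tilde U(q)=-\frac{n\lambda^2}{16\pi^2m}\int\frac{d^3k_1}{(2\pi)^3}\,\tilde V(k_1)\tilde V(k_2)\int_0^\infty\frac{\omega^2\,d\omega}{\kappa\,(\omega^2+\Delta^2)}\;\mathcal K,\tag{5}
$$

$$
\begin{aligned}
\mathcal K={}&h\Big(\frac{k_1}{2\kappa}\Big)+h\Big(\frac{k_2}{2\kappa}\Big)-h\Big(\frac{q}{2\kappa}\Big)+h(z)\\
&+m_\ell^2\left[\frac{8\,[1-h(z)]}{\sigma+8\kappa^2}-\frac4{k_1^2+4\kappa^2}-\frac4{k_2^2+4\kappa^2}+\frac1{\kappa^2}\right].
\end{aligned}\tag{6}
$$

The $\omega$ integral converges. The kernel vanishes when either photon momentum does, as gauge invariance requires.

### 4.1 Muon and tau

For momenta small compared with $2m_\ell$, we have $h(u)\simeq u^2/3$ and

$$
\mathcal K\simeq-\mathbf k_1\cdot\mathbf k_2\,\frac{\kappa^2+\frac32m_\ell^2}{6\kappa^4}.
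$$

The potential is then local:

$$
U=-\frac{n\lambda^2L_\ell}{96\pi^2m\Delta^2}\,(\nabla V)^2,\qquad
L_\ell=\Delta^2\int_0^\infty d\omega\,\frac{\omega^2\,(\kappa^2+\frac32m_\ell^2)}{\kappa^5\,(\omega^2+\Delta^2)}>0 .\tag{7}
$$

For $\Delta\gg m_\ell$ we find $L_\ell\to\ln(2\Delta/m_\ell)-\frac12$. For $\Delta\ll m_\ell$ we find $L_\ell\to2\Delta^2/m_\ell^2$. Both limits reproduce the polarizability of Ref. [15], including the constant term. This checks the normalization of Eq. (2) and both lines of Eq. (6).

### 4.2 Electron

For the electron we set $m_\ell=0$, since $m_e^2/q^2\lesssim2\times10^{-4}$ in the recoil window used below. Only the first line of Eq. (6) remains. Its first three terms involve the single function

$$
L(k)\equiv\frac{12}{k^2}\int_0^\infty\frac{\Delta^2\,\omega\,d\omega}{\omega^2+\Delta^2}\,h\Big(\frac k{2\omega}\Big)
=3\int_0^1dt\,t^2\,\frac{\ln(2\Delta/kt)}{1-k^2t^2/4\Delta^2}.\tag{8}
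$$

The second form follows from $h(u)=\int_0^1dt\,u^2t^2/(1+u^2t^2)$. For $x=k/2\Delta<1$,

$$
L=3\sum_{j\ge0}x^{2j}\left[\frac{\ln(1/x)}{2j+3}+\frac1{(2j+3)^2}\right]=\ln\frac{2\Delta}{k}+\frac13+\dots\tag{9}
$$

We need two properties of $L$.

- It is positive, decreasing and convex in $\ln k$. The last integrand in Eq. (8) is $t^2w/(e^{2w}-1)$ with $w=\ln(kt/2\Delta)$, and it has all three properties as a function of $w$.
- The product $k^2L(k)$ is increasing, because $h$ is.

Let $R$ be the nuclear radius, and write the amplitude as

$$
\tilde U(q)=-\frac{n\lambda^2(Z\alpha)^2}{24\pi R\,m\Delta^2}\,S(q).\tag{10}
$$

Introduce the measure

$$
d\mu=\frac{R}{4\pi(Z\alpha)^2}\,\tilde V(k_1)\tilde V(k_2)\,\frac{d^3k_1}{(2\pi)^3},
$$

and three quantities that depend only on the nucleus and on $q$:

$$
a=\int d\mu\,k_1^2,\qquad b=\frac{q^2}2\int d\mu,\qquad \ln\bar k=\frac1a\int d\mu\,k_1^2\ln k_1 .\tag{11}
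$$

Using the symmetry $\mathbf k_1\leftrightarrow\mathbf k_2$, Eq. (5) becomes

$$
S=\int d\mu\,k_1^2L(k_1)-b\,L(q)+6\int d\mu\int_0^\infty\frac{\Delta^2\,\omega\,d\omega}{\omega^2+\Delta^2}\,h(z).\tag{12}
$$

Suppose $F\ge0$, so that $d\mu\ge0$. The last term is then non-negative, because $h\ge0$. Jensen's inequality bounds the first term from below by $aL(\bar k)$. Hence, for every $\Delta$ and $q$,

$$
\boxed{\,S(q)\ \ge\ a\,L(\bar k)-b\,L(q)\,}\tag{13}
$$

The bound is tight for large $\Delta$ in the following sense. Jensen's inequality becomes an equality, and the discarded term carries no $\ln\Delta$ and vanishes at $q=0$.

The monotonicity of $L$ and of $k^2L$ gives $L(\bar k)\ge L(q)\min(1,q^2/\bar k^2)$. It follows that

$$
S(q)\ge c(q)\,L(q),\qquad c\equiv a\,\min(1,q^2/\bar k^2)-b .\tag{14}
$$

The coefficient $c$ does not depend on $\Delta$. Where it is positive, the sign of the amplitude is the same for all splittings.

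In this notation the local result (7) is $S=(a-b)L_\ell$.

## 5 Dark Matter Direct Detection

We model xenon as a uniform sphere with $Z=54$, mass $m_A=122$ GeV and $R=6.17$ fm, which corresponds to an rms charge radius of 4.78 fm. With $y=qR$, the recoil energy is $E_R=4.18\,y^2$ keV.

This form factor is positive for $kR<4.49$. Beyond that point $|F|<0.09$, and the measure is further suppressed by $1/(k_1^2k_2^2)$. We keep this region in $a$, $b$ and $\bar k$, but neglect its sign in passing from Eq. (12) to Eq. (13).

Table 1 follows from Eq. (9) and the series in Appendix B.

| $y$ | $E_R$ (keV) | $a$ | $b$ | $\bar kR$ | $c$ | $S_{0.1}$ | $S_{0.3}$ | $S_1$ | $S_3$ |
|---|---|---|---|---|---|---|---|---|---|
| 1.2 | 6.0 | 1.043 | 0.584 | 1.475 | 0.11 | 0.73 | 1.21 | 1.75 | 2.26 |
| 1.6 | 10.7 | 0.932 | 0.635 | 1.722 | 0.17 | 0.46 | 0.77 | 1.12 | 1.45 |
| 2.0 | 16.7 | 0.802 | 0.630 | 1.970 | 0.17 | 0.28 | 0.46 | 0.66 | 0.85 |
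| 2.4 | 24.1 | 0.660 | 0.580 | 2.212 | 0.08 | 0.16 | 0.25 | 0.34 | 0.43 |
| 2.8 | 32.8 | 0.516 | 0.499 | 2.44 | 0.02 | 0.08 | 0.11 | 0.13 | 0.15 |

*Table 1: Nuclear functions, and the lower bound (13) on the electron amplitude $S_\Delta$, with $\Delta$ in GeV.*

A common prescription for electron loops is to replace $m_\ell$ by $q$ in the logarithm. At $\Delta=0.1$ GeV and $y=1.6$ this gives $L_\ell=0.86$, while Table 1 gives $S/(a-b)\ge1.55$. The prescription misses at least a factor of three in the rate there.

For comparison we need the anapole amplitude of a Majorana particle. Its coupling to the nuclear charge is [3, 15]

$$
|\tilde U_A|=\frac{\lambda^2Z\alpha}{12\pi m\Delta}\,F(q)\,L_A\,v_\perp,\qquad L_A\simeq\ln\frac{2\Delta}q+\frac56,\tag{15}
$$

where $v_\perp^2=v^2-v_{\min}^2$ and $L_A$ is given for $m_e\ll q\ll2\Delta$. This amplitude is linear in the dark matter spin, so it does not interfere with $\tilde U$ after the spin average.

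The cross section is $d\sigma/dE_R=m_A|\tilde U|^2/(2\pi v^2)$. For an exposure $\mathcal E$ and efficiency $\epsilon$, the number of events is

$$
N=\frac{\epsilon\,\mathcal E\rho}{2\pi m}\int dE_R\,\Big\langle\frac{|\tilde U|^2}v\,\theta(v-v_{\min})\Big\rangle .\tag{16}
$$

Reference [15] translates the LZ spin-independent limit [17] into event numbers. For $\mathcal E=2.84$ tonne-years it corresponds to between 0.9 and 1.5 recoils at 5.4–50 keV, for all masses from 20 GeV to 5 TeV. At higher masses the spectrum no longer changes.

We require $N<1.5$, count only recoils with $1.2<y<2.8$, and assume $\epsilon=0.8$. For an ordinary contact interaction at 1 TeV, this criterion corresponds to $4\times10^{-47}\,{\rm cm}^2$ per nucleon.

We take $\rho=0.3\ {\rm GeV/cm^3}$, so that $\mathcal E\rho/2\pi=2.80\times10^{19}\ {\rm GeV}^4$. The halo is Maxwellian with $v_0=238$ km/s, and the detector moves at 250 km/s. For $m\gtrsim400$ GeV the velocity averages vary by roughly 10% across the window, and we use

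$$
\langle\theta/v\rangle\simeq1.0\times10^3,\qquad\langle\theta\,v_\perp^2/v\rangle\simeq1.1\times10^{-3}.
$$

The event numbers are then

$$
N_{2\gamma}=0.41\,n^2\lambda^4\,I\,\Big(\frac{\rm TeV}m\Big)^3\Big(\frac{\rm GeV}\Delta\Big)^4,\qquad I=\int_{1.2}^{2.8}2y\,S^2\,dy,\tag{17}
$$

$$
N_A=0.0113\,\lambda^4\,I_A\,\Big(\frac{\rm TeV}m\Big)^3\Big(\frac{\rm GeV}\Delta\Big)^2,\qquad I_A=\int_{1.2}^{2.8}2y\,F^2L_A^2\,dy .\tag{18}
$$

Simpson's rule on the five points of Table 1 gives the results in Table 2.

| $\Delta$ (GeV) | $I$ | $I_A$ | $N_{2\gamma}/N_A$ | Majorana, anapole only | Majorana, total | Real scalar |
|---|---|---|---|---|---|---|
| 0.1 | 0.69 | 10.7 | 230 | 2.0 | **12** | **19** |
| 0.3 | 1.86 | 25 | 30 | 1.3 | **4.0** | **6.3** |
| 1 | 3.9 | 48 | 2.9 | 0.71 | **1.1** | **1.6** |
| 3 | 6.5 | 75 | 0.34 | 0.40 | **0.44** | **0.44** |

*Table 2: Limits on the electron portal. The last three columns give the largest excluded dark matter mass in TeV for $\lambda=1$, the benchmark of Ref. [1]. These masses scale as $\lambda^{4/3}$. The ratio $N_{2\gamma}/N_A$ refers to the Majorana case.*

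At fixed mass, the Majorana limit on $\lambda$ improves by factors of 3.9, 2.4 and 1.4 for $\Delta=0.1$, 0.3 and 1 GeV. A real scalar has no one-photon coupling, so its entire limit comes from Eq. (17).

The electron is also more sensitive than the muon. Equation (7) gives $L_\mu=1.3$ at $\Delta=0.3$ GeV and $L_\mu=2.4$ at $\Delta=1$ GeV, with $I=0.267L_\mu^2$. The electron rate is larger by factors of at least 4 and 2.4.

## 6 Models with Several Mediators

One-photon limits can be evaded by enlarging the dark sector. The anapole moment changes sign with the chirality of the lepton. The charge radius and magnetic moment change sign with the dark charge of the mediator. Suitable pairs of mediators therefore cancel these moments.

Consider any number of mediators with splittings $\Delta_i\ll m$. Let each couple to one lepton chirality, with arbitrary complex couplings $\lambda_{i\ell}$ to the three flavors.

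Equation (2) is unchanged under $P_R\to P_L$. Intermediate states with different mediators or flavors are orthogonal, so their energy shifts add:

$$
\tilde U(q)=-\frac{n\,(Z\alpha)^2}{24\pi Rm}\sum_{i,\ell}\frac{|\lambda_{i\ell}|^2}{\Delta_i^2}\,S_\ell(q;\Delta_i).\tag{19}
$$

Every term is positive in our recoil window. For electrons this follows, for all $\Delta_i$, from Eq. (14) and $c>0$. For muons and taus it follows from $a>b$ and $L_\ell>0$. Here we use the local form (7), whose expansion parameter $q^2/4m_\mu^2$ stays below 0.2 in the window.

The remaining amplitudes cannot cancel this sum. Those that depend on the dark matter spin are traceless and add incoherently. The spin-independent remainder $\tilde U_{\rm odd}$ is odd under charge conjugation, and it vanishes for self-conjugate dark matter. For a halo with equal numbers of particles and antiparticles,

$$
\tfrac12|\tilde U+\tilde U_{\rm odd}|^2+\tfrac12|\tilde U-\tilde U_{\rm odd}|^2\ \ge\ |\tilde U|^2 .
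$$

The total rate is thus at least the two-photon rate of any one mediator and flavor. Each coupling must separately satisfy

$$
m\ \gtrsim\ 0.65\ {\rm TeV}\times\big(n^2|\lambda_{i\ell}|^4I\big)^{1/3}\Big(\frac{\rm GeV}{\Delta_i}\Big)^{4/3}.\tag{20}
$$

This holds for all four types of dark matter in Eq. (3). For example, Dirac dark matter with $\lambda_{ie}=1$ and $\Delta_i=0.3$ GeV must be heavier than about 2.5 TeV, even if all its electromagnetic moments vanish.

## 7 Discussion and Conclusions

The gain is confined to splittings below a few GeV. We do not improve the collider reach of Ref. [1]. In the minimal Dirac and complex scalar models, one-photon exchange remains the stronger constraint.

Equations (5) and (6) are exact at order $\lambda^2(Z\alpha)^2/m$ for a static nucleus, and Eq. (13) is exact for a non-negative form factor. The numbers in Table 2 also rest on a simple nuclear model and an event-counting criterion, not on the LZ likelihood. A factor of two in the rate changes a coupling limit by 19% and a mass limit by 26%.

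Three effects are omitted.

- The $V^4$ term of Eq. (2) is of relative order $(Z\alpha)^2\simeq0.16$. We have not evaluated it.
- Both photons can couple to the same nucleon. For the muon portal, Ref. [15] estimates that this raises the rate by a factor between 1.4 and 2. A similar effect would strengthen our limits.
- A Higgs portal coupling, or a mediator that couples to both lepton chiralities, adds a charge-conjugation-even amplitude of either sign. Equation (20) does not cover such models.

In summary, the two-photon interaction of compressed Lepton Portal dark matter has a closed-form kernel for every lepton mass. For the Majorana electron portal it extends the excluded mass by up to a factor of six beyond the anapole limit over the splittings considered. It gives the real scalar comparable limits, and adding compressed chiral mediators can only strengthen them.

## Appendix A: The Loop Integral

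The free propagator is

$$
G_0(\mathbf p)=\frac{\boldsymbol\alpha\cdot\mathbf p+\beta m_\ell+i\omega}{D},\qquad D=p^2+\kappa^2 .
$$

The second-order term of $(\hat H-i\omega)^{-1}$ is $G_0\,\delta V\,G_0\,\delta V\,G_0$, with $\delta V(\mathbf x')=V(\mathbf x')-V(\mathbf x)$.

The three propagator momenta $\mathbf p_i$ differ pairwise by $\mathbf k_1$, $\mathbf k_2$ and $\mathbf q$. The trace of the numerators is

$$
4i\omega\Big[\sum_{i<j}\mathbf p_i\cdot\mathbf p_j+3m_\ell^2-\omega^2\Big]
=4i\omega\Big[D_1+D_2+D_3-\frac\sigma2-4\kappa^2+4m_\ell^2\Big].
$$

Here we used $2\,\mathbf p_i\cdot\mathbf p_j=D_i+D_j-2\kappa^2-(\mathbf p_i-\mathbf p_j)^2$. The loop integral is therefore $4i\omega\,T$, with

$$
T(\mathbf k_1,\mathbf k_2)=B(k_1)+B(k_2)+B(q)-\Big(4\kappa^2+\frac\sigma2\Big)C+4m_\ell^2\,C .\tag{21}
$$

The three-dimensional scalar integrals are elementary. The triangle is the equal-mass case of Nickel's formula [18]:

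$$
B(k)=\int\frac{d^3p}{(2\pi)^3}\frac1{D_1D_2}=\frac{1-h(k/2\kappa)}{8\pi\kappa},
$$

$$
C=\int\frac{d^3p}{(2\pi)^3}\frac1{D_1D_2D_3}=\frac{1-h(z)}{4\pi\kappa\,(\sigma+8\kappa^2)} .
$$

When one photon momentum vanishes, $C=1/[8\pi\kappa(k^2+4\kappa^2)]$. This agrees with $-\frac12\,\partial B/\partial\kappa^2$, as it must. Substitution gives

$$
8\pi\kappa\,T(\mathbf k_1,\mathbf k_2)=2-h\Big(\frac{k_1}{2\kappa}\Big)-h\Big(\frac{k_2}{2\kappa}\Big)-h\Big(\frac q{2\kappa}\Big)+h(z)+\frac{8m_\ell^2\,[1-h(z)]}{\sigma+8\kappa^2},
$$

$$
8\pi\kappa\,T(\mathbf k,0)=2-2h\Big(\frac k{2\kappa}\Big)+\frac{4m_\ell^2}{k^2+4\kappa^2}.
$$

Subtracting $V(\mathbf x)$ at each vertex replaces $T$ by

$$
T(\mathbf k_1,\mathbf k_2)-T(\mathbf k_1,0)-T(0,\mathbf k_2)+T(0,0)=\frac{\mathcal K}{8\pi\kappa},
$$

with $\mathcal K$ as in Eq. (6). Inserting this in Eq. (4) gives Eq. (5).

## Appendix B: Nuclear Integrals

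Set $R=Z\alpha=1$. Then $-V=(3-r^2)/2$ for $r<1$ and $-V=1/r$ for $r>1$, and $\nabla^2V=3\,\theta(1-r)$.

In position space, $4\pi a$ is the Fourier transform of $-V\nabla^2V$, and $4\pi(a-b)$ is that of $(\nabla V)^2$. With $j_0(x)=\sin x/x$,

$$
a=\frac32\int_0^1(3r^2-r^4)\,j_0(yr)\,dr=\frac65-\frac{4y^2}{35}+\frac{y^4}{252}-\frac{y^6}{13860}+8.0\times10^{-7}y^8-\dots,
$$

$$
\begin{aligned}
a-b&=\int_0^1r^4j_0(yr)\,dr+\int_1^\infty\frac{j_0(yr)}{r^2}\,dr\\
&=\frac65-\frac{\pi y}4+\frac{y^2}7-\frac{y^4}{540}+\frac{y^6}{46200}-1.8\times10^{-7}y^8+\dots
\end{aligned}
$$

For $\bar k$ we need the action of the Fourier multiplier $\ln k$ on $\theta(1-r)$. Multiply a radial function by $r$ and extend it to an odd function $u$ on the line. The multiplier then acts as

$$
u(r)\ \mapsto\ -\gamma_E\,u(r)+\frac12\int dr'\,\frac{u(r)\,\theta(1-|r-r'|)-u(r')}{|r-r'|}.
$$

It maps $\theta(1-r)$ to

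$$
g(r)=\begin{cases}1-\gamma_E-\frac12\ln(1-r^2),&r<1,\\[4pt] \dfrac1r-\dfrac12\ln\dfrac{r+1}{r-1},&r>1,\end{cases}
$$

and so

$$
a\ln\bar k=-3\int_0^\infty r^2\,V(r)\,g(r)\,j_0(yr)\,dr .
$$

For $r<1$ we expand $j_0$ and use

$$
-\int_0^1r^{2j}\ln(1-r^2)\,dr=\frac2{2j+1}\Big[\sum_{i=0}^j\frac1{2i+1}-\ln2\Big].
$$

For $r>1$ we expand $g$ in powers of $1/r$ and use

$$
\int_1^\infty r^{-2j}j_0(yr)\,dr=\frac{(-1)^j\pi\,y^{2j-1}}{2\,(2j)!}+\sum_{i\ge0}\frac{(-y^2)^i}{(2i+1)!\,(2j-2i-1)} .
$$

The odd powers of $y$ sum in closed form, and the result is

$$
\begin{aligned}
a\ln\bar k={}&(1-\gamma_E)\,a+\frac{3\pi}2\,\frac{y-\sin y}{y^2}-0.7918-0.09092\,y^2\\
&+0.005136\,y^4-1.16\times10^{-4}\,y^6+1.5\times10^{-6}\,y^8-\dots
\end{aligned}
$$

At $y=0$ this gives $\ln\bar k=-0.237$. It agrees with the direct momentum-space result

$$
\frac{\int_0^\infty F^2\ln k\,dk}{\int_0^\infty F^2\,dk}=\frac{31}{30}-\gamma_E-\ln2 .
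$$
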